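\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\title{Peer Expectation in Robust Forecast Aggregation:\\ Short Proofs without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two forecasters each report the probability of an event and an expectation of the other's forecast. For conditionally independent and identically distributed (c.i.i.d.) signals, Kong (2024) placed the minimax regret of aggregating these reports between $0.00144$ and $0.00211$. The lower bound relies on symbolic computation, and the upper bound is a numerical estimate of a five-variable maximum. We prove both bounds by hand. The lower bound comes from two explicit priors. The upper bound, improved to $1/480$, comes from a closed-form aggregator and the AM--GM inequality. We also obtain both of Kong's reductions to three signals from one short reweighting argument.
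\end{abstract}

\section{Introduction}

Suppose two weather services both put the chance of rain at $60\%$. If rain is rare, each has seen strong evidence for it, and the combined forecast should be well above $60\%$. If it rains almost daily, each has seen evidence against it, and the combined forecast should be lower. The two numbers do not tell us which situation we are in.

\citet{ABS} measure this difficulty by worst-case regret, the mean squared distance from the forecast of a Bayesian who knows the prior and both signals. They show that every aggregator has regret at least $0.0225$, even for two c.i.i.d.\ forecasters. \citet{Kong} asks each forecaster one more question, namely what she expects her peer to forecast, and finds that the regret falls by an order of magnitude but not to zero. This paper gives a short and elementary proof of that result.

\subsection{Summary of Results \& Techniques}

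Kong states the main result as a table of bounds supported by several propositions. We collect it in one theorem.

\begin{theorem}\label{thm:main}
Suppose two agents report forecasts and peer expectations.
\begin{description}
\item[(a) Reduction.] For every aggregator and every conditionally independent prior, some conditionally independent prior with at most three signals per agent gives at least the same regret. The same holds within the c.i.i.d.\ priors, for every aggregator that is exact on them whenever the forecasts differ.
\item[(b) Upper Bound (C.I.I.D.).] An explicit aggregator has regret less than $1/480<0.00209$ on every c.i.i.d.\ prior.
\item[(c) Lower Bound.] Every aggregator has regret greater than $0.00144$ on some c.i.i.d.\ prior, and hence on some conditionally independent prior.
\end{description}
\end{theorem}

Parts (a) and (c) are Kong's statements. Part (b) replaces Kong's numerical estimate $0.00211$ by a smaller, proved bound for a different aggregator. For signals that are not identically distributed, Kong's figure $0.00255$ is a numerical estimate of the nine-parameter supremum given by (a). We prove the reduction to that supremum, but, like Kong, we do not certify its value.

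\paragraph{Main Techniques} The three parts are independent of each other, and none uses an outside result.
\begin{description}
\item[Reweighting.] Kong proves (a) by writing the regret as a bilinear program, rebuilding priors from its basic feasible solutions, and adding a separate norm argument for the c.i.i.d.\ case. We multiply the prior by a factor $1+th$ that changes no report. The regret is convex in $t$, so we can move $t$ until a signal disappears.
\item[One Tie at a Time.] Kong's c.i.i.d.\ upper bound needs (a) and then a global numerical search. We need neither. We give each possible forecast a weight, with weights summing to one, and bound the regret from a tie at that forecast by its weight divided by $480$.
\item[Erasure Probabilities.] Kong proves (c) through a mixed strategy for nature, its Bayesian best response, and a five-parameter expression handled in Matlab. We describe the same family of priors by two erasure probabilities. The reports reveal only their difference, and two multiplications finish the proof.
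\end{description}
Kong's zero-regret results for conditionally independent agents also have short proofs, which we include. In particular, three levels of expectations already give zero regret.

\subsection{Related Work}

\paragraph{Robust Forecast Aggregation} The framework is due to \citet{ABS}. So are the ideas, in this setting, of confusing the aggregator with two priors and of reducing the number of signals by convexity. For forecasts alone, \citet{Guo} and \citet{CPT} bring the upper bound down to about $0.0226$ by computational methods.

\paragraph{Aggregation with Second Order Belief} Asking about other people's answers goes back to \citet{Prelec}. It is used for forecasts by \citet{PS} and for robust decisions by \citet{PCK}. The closest work is \citet{Kong}, which contains the only earlier proofs of (a) and (c) that we know. We take three ideas from it: the linear relation between a forecast and a peer expectation, the recovery of the prior from two distinct c.i.i.d.\ forecasts, and the family of hard priors. Our reweighting is the usual proof of Carath\'eodory's theorem, in the multiplicative form used for cardinality bounds in information theory \citep{GA}.

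\paragraph{Higher Order Belief} \citet{Samet} shows that iterated expectations converge to the prior expectation under a connectedness condition. \citet{CMP} aggregate exactly in infinite populations. \citet{FMNW} do so with finitely many higher order queries, in a model where the outcome is a sum of independent signals.

\section{Model}

\paragraph{Forecasts and Peer Expectations} A prior $Q$ is a joint law of an outcome $W\in\{0,1\}$ and two signals $S_1,S_2$. As in \citet{Kong}, the signals take finitely many values and $\mu=\Pr[W=1]\in(0,1)$. We discard signals of probability zero. The agents report
\[
f_i=\E[W\mid S_i],\qquad p_1=\E[f_2\mid S_1],\qquad p_2=\E[f_1\mid S_2].
\]

\paragraph{Aggregator} An aggregator is a function $a:[0,1]^4\to[0,1]$. With $f^*=\E[W\mid S_1,S_2]$, its regret on $Q$ is
\[
L(a,Q)=\E_Q\big(a(f_1,f_2,p_1,p_2)-f^*\big)^2 .
\]
It is \emph{exact} on an event if it outputs $f^*$ there. A forecast of $0$ or $1$ equals $W$, so following such a forecast is always exact.

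\subsection{Warm-up: Two Refinement-Ordered Agents}

If $S_2$ is a function of $S_1$, then $f^*=f_1$ and $p_1=p_2=f_2$ by the tower property. Hence $f^*=f_1+f_2-\frac{p_1+p_2}{2}$. This rule, the minimal pivoting of \citet{PS}, is symmetric in the agents, so it is exact whichever agent is better informed.

\section{Two Conditionally Independent Agents}

From now on $S_1$ and $S_2$ are independent given $W$. The prior is c.i.i.d.\ if they also have the same law given $W$.

\subsection{A Useful Observation: The Slope is a Variance}

Put $v=\mu(1-\mu)$ and $r_i=\Var(f_i)/v$. Since $\E f_i=\mu$,
\begin{equation}\label{eq:budget}
\E[f_i(1-f_i)]=(1-r_i)v .
\end{equation}
Thus $0\le r_i\le1$, and $r_i=1$ only if $f_i$ is always $0$ or $1$.

\begin{observation}\label{obs}
We have
\begin{equation}\label{eq:slope}
p_1-\mu=r_2(f_1-\mu),\qquad p_2-\mu=r_1(f_2-\mu).
\end{equation}
If the signals $s_1,s_2$ have probabilities $q_1,q_2$ and give forecasts $f_1,f_2$, then
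\begin{equation}\label{eq:bayes}
\Pr[s_1,s_2]=\frac{q_1q_2D}{v},\qquad f^*=\frac{(1-\mu)f_1f_2}{D},
\end{equation}
where $D=(1-\mu)f_1f_2+\mu(1-f_1)(1-f_2)$.
\end{observation}

\begin{proof}
As $W$ is binary, $\E[f_2\mid W]$ is affine in $W$. Its mean is $\mu$, and its slope is $\Cov(f_2,W)/v$, which is $r_2$ because $\E[W\mid S_2]=f_2$. So $\E[f_2\mid S_1,W]=\mu+r_2(W-\mu)$, and conditioning on $S_1$ gives \eqref{eq:slope}. For \eqref{eq:bayes}, Bayes' rule gives the pair $(s_1,s_2)$ probability $q_1q_2f_1f_2/\mu$ jointly with $W=1$, and $q_1q_2(1-f_1)(1-f_2)/(1-\mu)$ jointly with $W=0$.
\end{proof}

The formula for $f^*$ is classical \citep{Bordley}. By the observation, merging signals with equal forecasts changes neither the reports nor $f^*$. We therefore assume that each agent's distinct signals give distinct forecasts.

\subsection{Reduction of Regret Computation}

\paragraph{Proof sketch} Apart from her realized forecast, agent 1's forecast distribution affects the reports only through its first two moments. With four signals we can perturb the distribution while fixing these moments.

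\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose agent 1 has at least four signals. Then some nonzero function $h$ of her signal solves the three linear equations
\[
\E[h]=\E[hf_1]=\E[hf_1^2]=0 .
\]
Since $h$ takes both signs, the $t$ with $1+th\ge0$ form a compact interval around $0$. At each endpoint, $1+th$ vanishes on some signal. For $t$ in this interval consider the prior
\[
Q_t(s_1,s_2,\omega)=(1+th(s_1))\,Q(s_1,\omega)\,Q(s_2\mid\omega).
\]
It is conditionally independent, and it has the same laws of $W$ given $S_1$ and of $S_2$ given $W$ as $Q_0=Q$. So $f_1$ is the same function of $s_1$, and the three equations preserve the total mass, $\mu$ and $r_1$. Hence the law of $(S_2,W)$ is preserved, and with it $f_2$ and $r_2$. By Observation~\ref{obs}, the squared error $\Delta=(a-f^*)^2$ is the same function of $(s_1,s_2)$ for all $t$.

Thus $L(a,Q_t)=\E_Q[(1+th(S_1))\Delta]$ is affine in $t$. One endpoint has regret at least $L(a,Q)$ and fewer signals. Repeat this step, for both agents, until each has at most three.

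In the c.i.i.d.\ case, apply the step to both agents in turn with the same $h$ and $t$. The new prior is symmetric, hence c.i.i.d. By hypothesis $\Delta=0$ unless $S_1=S_2$, so its regret is $\E_Q[(1+th(S_1))^2\Delta]$. This is convex in $t$, and again one endpoint will do.
\end{proof}

\subsection{Upperbound for C.I.I.D.}

Here $r_1=r_2=r$. Write $u=1-r$. If $u=0$, all forecasts are $0$ or $1$, so assume $u>0$. When $f_1\ne f_2$, equation \eqref{eq:slope} gives
\begin{equation}\label{eq:recover}
r=\frac{p_1-p_2}{f_1-f_2},\qquad \mu=\frac{p_1-rf_1}{1-r},
\end{equation}
and \eqref{eq:bayes} then gives $f^*$. Kong's C.I.I.D.\ and Hard Sigmoid aggregators use this value of $\mu$, so part (a) applies to them. It remains to choose an output at a \emph{tie}, where $f_1=f_2=b$ and $p_1=p_2=p=b+u(\mu-b)$.

\begin{definition}[Four-Sevenths Aggregator]
Follow any forecast equal to $0$ or $1$. Otherwise, if $f_1\neq f_2$, output $f^*$ using \eqref{eq:recover}. At a tie with $p=b$, output $b$. At a tie with $p>b$, put
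\[
d=p-b,\qquad c=\frac{d}{1-b},\qquad e=\frac db,\qquad y=\frac47(1-c),
\]
and output
\[
b-\frac{d}{y+e}.
\]
At a tie with $p<b$, output one minus the output at the tie $(1-b,1-p)$. On reports that no c.i.i.d.\ prior produces, output $1/2$.
\end{definition}

At a tie with $0<b<p$ we have $p\le\mu<1$, so $0<c<1$. Since $d=be$, the output lies in $(0,b)$.

\paragraph{Proof sketch} At a tie, $f^*=b-d/(x+e)$ for an unknown $x\in(0,1-c]$, and $y$ is our guess for $x$. If $x$ is small, then $\mu$ is near $1$ and the tie is rare. If $x$ is near $1-c$, then the forecasts have small variance and the tie is again rare.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
For each possible forecast $b$, let $q=\Pr[f_1=b]$ and give $b$ the weight
\[
w=\frac{q\,b(1-b)}{uv}.
\]
By \eqref{eq:budget} the weights sum to one. Only ties cause regret, so it suffices to show that the tie at $b$ contributes at most $wG$ for some $G<1/480$. Ties at $b\in\{0,\mu,1\}$ contribute nothing, because there $f^*=b$. Exchanging the two outcomes if necessary, assume $0<b<\mu$, so that $d=u(\mu-b)>0$.

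\medskip\noindent\emph{Step 1: the contribution of the tie.} At the tie, $D=v+(\mu-b)^2$. Put
\[
x=\frac{u(1-\mu)}{1-b},\qquad \gamma=x+e,\qquad \hat\gamma=y+e .
\]
Substituting $d=u(\mu-b)$ and using \eqref{eq:bayes}, we get
\[
x+r=1-c,\qquad \gamma=\frac{uD}{b(1-b)},\qquad
f^*=b-\frac{b(1-b)(\mu-b)}{D}=b-\frac d\gamma .
\]
The tie has probability $q^2D/v=wq\gamma$, and the error is $d(y-x)/(\gamma\hat\gamma)$. So its contribution is $wG$, where
\[
G=\frac q\gamma\cdot\frac{d^2(y-x)^2}{\hat\gamma^2}.
\]

\noindent\emph{Step 2: two bounds on $q/\gamma$.} We claim that
\begin{equation}\label{eq:two}
\Big(\frac q\gamma\Big)^2\le\frac{x}{3d}
\qquad\text{and}\qquad
\Big(\frac q\gamma\Big)^2\le\frac{r}{4ce\gamma}.
\end{equation}
The first follows from $w\le1$ and $b(\mu-b)\le\mu^2/4$:
\[
\frac\gamma q=\frac{D}{wv}\ge\frac Dv=\frac dx+1-\frac{b(\mu-b)}{\mu}
\ge\frac dx+\frac34\ge\sqrt{\frac{3d}{x}} .
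\]
For the second, $f_1-\mu$ has mean zero, so $2q(\mu-b)\le\E|f_1-\mu|\le\sqrt{rv}$. Therefore
\[
q^2\le\frac{rv}{4(\mu-b)^2}\le\frac{rD}{4u(\mu-b)^2}=\frac{r\gamma}{4ce}.
\]

\noindent\emph{Step 3: AM--GM.} We use $d^2=b(1-b)ce\le ce/4$. We also use, for $s,t\ge0$,
\[
st^4\le M(s+t)^5,\qquad s^3t^5\le N(s+t)^8,\qquad
\text{where } M=\frac{4^4}{5^5},\quad N=\frac{3^35^5}{8^8}.
\]

If $x\le y$, then $x(y-x)^4\le My^5$, and the first bound in \eqref{eq:two} gives
\[
G^2\le\frac{x(y-x)^4d^3}{3\hat\gamma^4}
\le\frac{M}{24}\sqrt{\frac{e^3y^5}{(e+y)^8}}\;\sqrt{c^3y^5}
\le\frac{MN}{24}\Big(\frac47\Big)^{5/2}.
\]
As $MN=27/2^{16}$ and $(4/7)^5<1/16$, this is less than $9/2^{21}<1/480^2$.

If $x>y$, then $\gamma>\hat\gamma$. Also $r+(x-y)=\frac34y$, so $r(x-y)^4\le M(\frac34y)^5$. The second bound in \eqref{eq:two} and $cy\le1/7$ give
\[
G^2\le\frac{r(x-y)^4ce}{64\hat\gamma^5}
\le\frac{M}{64}\Big(\frac34\Big)^5\frac{ey^4}{(e+y)^5}\;cy
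\le\frac{M^2}{448}\Big(\frac34\Big)^5 .
\]
As $M<1/12$ and $(3/4)^5<1/4$, this is less than $1/258048<1/480^2$.
\end{proof}

\subsection{Lowerbound}

\paragraph{Prior Design} Given $W$, each agent independently sees either $W$ itself or a blank. The blank has probability $\alpha$ if $W=1$ and $\beta$ if $W=0$. We set $\mu=5\beta/(5\beta+3\alpha)$, so that the forecast after a blank is $5/8$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
The peer expectation after a blank is
\[
\frac58\Big(1-\alpha+\frac58\alpha\Big)+\frac38\cdot\frac58\beta
=\frac58+\frac{15}{64}(\beta-\alpha).
\]
The probability $m$ of two blanks, and the optimal forecast after them, are
\[
m=\mu\alpha^2+(1-\mu)\beta^2=\alpha\beta\,\frac{5\alpha+3\beta}{5\beta+3\alpha},
\qquad f^*=\frac{5\alpha}{5\alpha+3\beta}.
\]
Consider these two priors.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
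\hline
 & $\alpha$ & $\beta$ & $m$ & $f^*$\\ \hline
$Q$ & $0.56$ & $1$ & $0.56\cdot5.8/6.68>0.486$ & $14/29>0.4827$\\
$Q'$ & $0.08$ & $0.52$ & $0.0416\cdot1.96/2.84>0.0287$ & $10/49<0.2041$\\ \hline
\end{tabular}
\end{center}
Both have $\beta-\alpha=0.44$. After two blanks the aggregator therefore receives the same reports under both priors, and gives the same output $z$. If $z\le0.4282$, then
\[
L(a,Q)>0.486\cdot0.0545^2>0.00144 .
\]
Otherwise $L(a,Q')>0.0287\cdot0.2241^2>0.00144$.
\end{proof}

\subsection{Extensions}

For completeness we include Kong's two extensions, with essentially the same arguments.

\paragraph{A Shared Signal} Suppose both agents also see $S$, and their private signals are independent given $(S,W)$. Conditioning on $S$ writes the regret as an average of regrets on conditionally independent priors and on priors where $W$ is known. The latter cost nothing if forecasts of $0$ and $1$ are followed, so the minimax regret is unchanged.

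\paragraph{Many C.I.I.D.\ Agents} Fix a prior, and let each of $n$ agents report her forecast and her expectation of the others' average forecast. Equation \eqref{eq:slope} still holds, so we can be exact unless all agents report the same $(b,p)$ with $0<b<1$. In that case the optimal odds are $O(\mu)\,(O(b)/O(\mu))^n$, where $O(t)=t/(1-t)$. We use this formula with $p$ in place of $\mu$. Since $p-b$ and $\mu-b$ have the same sign, our output and $f^*$ have the same limit as $n\to\infty$. There are finitely many $b$, so the regret tends to zero.

\section{Higher Level Expectations}

Let $p_i^{(1)}=f_i$ and $p_1^{(\ell)}=\E[p_2^{(\ell-1)}\mid S_1]$, and define $p_2^{(\ell)}$ symmetrically. Induction on \eqref{eq:slope} gives
\[
p_1^{(\ell)}-\mu=\underbrace{r_2r_1r_2\cdots}_{\ell-1\text{ factors}}\,(f_1-\mu).
\]
Unless both agents know $W$, we have $r_1r_2<1$ and the expectations converge to $\mu$ geometrically. Substituting them for $\mu$ in \eqref{eq:bayes} makes the regret on a fixed prior tend to zero, which is Kong's result. In fact no limit is needed.

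\begin{proposition}
Some aggregator that uses the first three levels is exact on every conditionally independent prior.
\end{proposition}

\begin{proof}
We may assume $f_1,f_2\in(0,1)$, so that $r_1,r_2<1$. It suffices to find $\mu$. Both sides of
\[
(p_1^{(3)}-\mu)(f_2-\mu)=(p_1-\mu)(p_2-\mu)
\]
equal $r_1r_2(f_1-\mu)(f_2-\mu)$. The terms in $\mu^2$ cancel, leaving a linear equation for $\mu$ with coefficient
\[
p_1+p_2-p_1^{(3)}-f_2=(1-r_1)(p_1-f_2).
\]
This determines $\mu$ if $p_1\neq f_2$, and the symmetric equation does so if $p_2\ne f_1$. In the remaining case, \eqref{eq:slope} gives $f_1-\mu=r_1r_2(f_1-\mu)$, so $\mu=f_1$.
\end{proof}

\section{Conclusion and Discussion}

For two c.i.i.d.\ agents with peer expectations, the minimax regret lies between $0.00144$ and $1/480$, and both ends can be checked by hand. Two questions remain.

\paragraph{The Exact Value} We chose the fraction $4/7$ and the estimates in \eqref{eq:two} for brevity. Sharper versions may narrow the gap.

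\paragraph{Non-identical Agents} Without identical distributions, distinct forecasts no longer reveal $\mu$. A proof of the numerical bound $0.00255$ would have to control pairs of forecasts on opposite sides of the prior as well.

\end{document}
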